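\documentclass[a4paper,10pt]{article}
\usepackage[textwidth=16cm,textheight=23.5cm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{\bf A counterexample to the Hynd--Lindgren conjecture\\ on convergence to infinity ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hynd and Lindgren derived the limit as $p\to\infty$ of the equation $|\partial_t v|^{p-2}\partial_t v=\Delta_p v$. They conjectured that, for every viscosity solution of the limit equation with zero boundary values, $e^{\lambda_\infty t}v(\cdot,t)$ converges to an infinity ground state. We disprove this conjecture in every dimension $n\ge3$. In an explicit smooth bounded domain there are Lipschitz initial data for which $e^{\lambda_\infty t}v(x,t)$ has no limit at any point $x$ of a largest inscribed ball. We also prove a comparison principle, so the oscillating solution is the only one with its initial datum.
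\end{abstract}

\section{Introduction}

This paper concerns the large time behavior of the problem
\begin{equation}\label{P}
\begin{cases}
G_\infty(\partial_t v,\nabla v,D^2v)=0 &\text{in }\Omega\times(0,\infty),\\
v=0&\text{on }\partial\Omega\times[0,\infty),\\
v=g&\text{on }\Omega\times\{0\},
\end{cases}
\end{equation}
where $\Omega\subset\RR^n$ is a bounded domain and
\[
G_\infty(a,q,X)=
\begin{cases}
\min\{-\langle Xq,q\rangle,\ a+|q|\}&\text{if }a<0,\\
-\langle Xq,q\rangle&\text{if }a=0,\\
\max\{-\langle Xq,q\rangle,\ a-|q|\}&\text{if }a>0.
\end{cases}
\]
Hynd and Lindgren \cite[Theorem 1.3]{HL} obtained \eqref{P} as the limit as $p\to\infty$ of the doubly nonlinear flow $|\partial_tv|^{p-2}\partial_tv=\Delta_pv$. For finite $p$ they proved that $\exp(\lambda_p^{1/(p-1)}t)\,v(\cdot,t)$ converges, either to zero or to a first eigenfunction of the $p$-Laplacian. Here $\lambda_p$ is the first Dirichlet eigenvalue, and the initial datum may change sign.

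By a theorem of Juutinen, Lindqvist and Manfredi \cite{JLM}, $\lambda_p^{1/p}$ tends to
\[
\lambda_\infty=\Big(\max_{x\in\overline\Omega}\dist(x,\partial\Omega)\Big)^{-1}.
\]
The subsequential limits of the normalized positive eigenfunctions are \emph{infinity ground states}: they solve $\min\{-\Delta_\infty\psi,|\nabla\psi|-\lambda_\infty\psi\}=0$, where $\Delta_\infty\psi=\langle D^2\psi\,\nabla\psi,\nabla\psi\rangle$. The following is conjectured in \cite[Section 5]{HL}.

\medskip
\noindent\textbf{Conjecture (Hynd--Lindgren).} \emph{For any viscosity solution $v$ of \eqref{P}, the limit $\lim_{t\to\infty}e^{\lambda_\infty t}v(x,t)$ exists uniformly in $x\in\Omega$ and is an infinity ground state.}
\medskip

We show that the limit need not exist. Our contributions are the following.
\begin{enumerate}[label=(\roman*)]
\item We prove a comparison principle for \eqref{P}, and deduce existence, uniqueness and continuous dependence for Lipschitz data.
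\item We construct smooth subsolutions that carry a cone along a curve with speed $\sigma$, and lose height only at a rate of order $\sigma^2\log(1/\sigma)$.
\item We construct supersolutions that limit how fast height spreads along the \emph{high ridge}, the set of centers of the largest inscribed balls.
\item We combine these barriers in a smooth domain whose high ridge contains a spiral of infinite length, and obtain solutions that oscillate forever.
\end{enumerate}

\subsection{Heuristic description of the example}
This subsection is not used in the proofs. Formally, \eqref{P} reads $\partial_tv=|\nabla v|\sgn(\Delta_\infty v)$. Assume that $\lambda_\infty=1$ and put $V=e^tv$. A cone $1-|x-x_0|$ with vertex on the high ridge is then a stationary lower barrier for $V$ in $B_1(x_0)$.

Suppose that a positive cone of height $1$ faces a negative region of depth $1-\epsilon$. The cone can advance into that region with a speed $\sigma\ll\epsilon$. A rigid translation would cost height at the rate $\sigma$, so the advantage would be lost after a distance $\epsilon$. We tilt the cone instead, and use a small correction of
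\[
1-|x-\gamma(t)|+\dot\gamma(t)\cdot(x-\gamma(t)).
\]
The terms of order $\sigma$ cancel at the vertex, and crossing a unit distance now costs only $\sigma\log(1/\sigma)$.

Meanwhile, the negative region is fed by the points where $V=-1$. If they lie at distance $N$ along the high ridge, its depth grows at a rate at most of order $\epsilon^2/N^2$. The positive cone therefore keeps its advantage during the time $1/\sigma$ if
\[
\frac{\epsilon}{N^2}\ll\sigma\ll\frac{\epsilon}{\log(1/\epsilon)} .
\]
On our spiral $N$ can be arbitrarily large, with $\log(1/\epsilon)$ of order $N$, so such a speed exists. We prescribe the values $1$ and $-1$ at the two ends of the spiral. An arbitrarily small change of the initial datum then sends either sign to the middle, and Baire's theorem gives data for which both signs arrive infinitely often.

\subsection{Comments on related literature}
For $2\le p<\infty$, the convergence to the first eigenfunction was shown to be uniform in \cite{HL2}, under suitable assumptions on the data. An inverse iteration scheme and its limit as $p\to\infty$ are studied in \cite{HL3}. The convergence proof in \cite{HL} uses the simplicity of $\lambda_p$, which fails for $p=\infty$ by an example of Hynd, Smart and Yu \cite{HSY}. That example gives several possible limits, but it does not decide whether each trajectory converges.

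A concave change of the unknown is a standard way to produce strict supersolutions for the infinity Laplacian; see \cite{J,JLM}. For cones as barriers we refer to \cite{CEG}. Spirals are a classical source of nonconvergent gradient flows \cite{PdM}. Nonconvergent bounded solutions are also known for semilinear heat equations \cite{PS}, for Hamilton--Jacobi equations \cite{BS}, and for a nonlocal gradient flow \cite{PP}. In the last work the initial datum has infinitely many small parts of alternating sign.

\section{Preliminaries and main results}

As explained in Appendix \ref{app}, the subsolution and supersolution inequalities for $G_\infty$ are, respectively,
\begin{align}
a\le|q|\quad&\text{and}\quad\big(\langle Xq,q\rangle\ge0\ \text{ or }\ a\le-|q|\big),\label{sub}\\
a\ge-|q|\quad&\text{and}\quad\big(\langle Xq,q\rangle\le0\ \text{ or }\ a\ge|q|\big).\label{super}
\end{align}
Both conditions are closed and invariant under multiplication of $(a,q,X)$ by a positive number. A change of sign exchanges them. We use two facts from the theory of viscosity solutions.

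\begin{lem}[{\cite[Theorem 3.2]{CIL}}]\label{sums}
Let $u$ and $-v$ be upper semicontinuous in an open subset of $\RR^m$, and let $j>0$. If $u(P)-v(Q)-\frac j2|P-Q|^2$ has a local maximum at $(P,Q)$, there are symmetric matrices $A\le B$ with $(j(P-Q),A)\in\overline J^{2,+}u(P)$ and $(j(P-Q),B)\in\overline J^{2,-}v(Q)$.
\end{lem}

\begin{lem}[{Perron's method, \cite[Section 4]{CIL}}]\label{perron}
Let $\underline v\le\overline v$ be a continuous subsolution and a continuous supersolution of a degenerate elliptic equation with continuous operator. Let $v$ be the supremum of all subsolutions between them. Then its upper semicontinuous envelope $v^*$ is a subsolution, and its lower semicontinuous envelope $v_*$ is a supersolution.
\end{lem}

\paragraph{Notation.} We write $\dd(x)=\dist(x,\RR^n\setminus\Omega)$ and $s_+=\max\{s,0\}$. Lipschitz constants refer to the Euclidean distance. The letter $C$ denotes positive constants that depend only on $\Omega$.

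\subsection{Well-posedness}

\begin{thm}\label{wp}
Let $\Omega\subset\RR^n$ be a bounded domain, $n\ge1$.
\begin{enumerate}[label=(\alph*)]
\item Let $0<T<\infty$, and let $u$ and $-v$ be bounded and upper semicontinuous on $\overline\Omega\times[0,T)$. Assume that $u$ is a subsolution and $v$ is a supersolution of $G_\infty=0$ in $\Omega\times(0,T)$. If $u\le v$ on the parabolic boundary, then $u\le v$ everywhere.
\item For every Lipschitz function $g$ on $\overline\Omega$ that vanishes on $\partial\Omega$, problem \eqref{P} has a unique viscosity solution $v_g$. Moreover, $\sup|v_{g_1}-v_{g_2}|\le\max|g_1-g_2|$.
\end{enumerate}
\end{thm}

\subsection{The counterexample}\label{domain}
Let $n\ge3$. We write $x=(y,z)\in\RR^2\times\RR^{n-2}$ and $y=re^{i\theta}$. Put
\[
\Theta=\Theta(r)=\tan\frac{r-10}{2}\qquad\text{for }|r-10|<\pi .
\]
Fix a smooth convex function $w_1$ on $[0,\infty)$ with $w_1=0$ on $[0,15]$ and $0<w_1'\le\frac12$ on $(15,\infty)$. Define
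\[
w(y)=
\begin{cases}
c_0\,e^{-\sqrt{1+\Theta^2}}\,\big|e^{i\theta}-e^{i\Theta}\big|&\text{if }|r-10|<\pi,\\
w_1(r)&\text{otherwise.}
\end{cases}
\]
Here $c_0\in(0,\frac12)$ is so small that $w$ is $\frac12$-Lipschitz; see Lemma \ref{geom}. Our domain is
\begin{equation}\label{Om}
\Omega=\big\{(y,z):\ |z|^2+w(y)^2<1\big\}.
\end{equation}
The set $K=\{(y,0):w(y)=0\}$ contains the spiral
\[
\Gamma(\theta)=\big((10+2\arctan\theta)e^{i\theta},0\big),\qquad\theta\in\RR,
\]
and its two limit circles
\[
K^+=\{(y,0):|y|=10-\pi\},\qquad K^-=\{(y,0):|y|=10+\pi\}.
\]
Let $x_*=\Gamma(0)$. We take the initial data in
\[
\X=\big\{g:\overline\Omega\to\RR\ :\ g\text{ is $1$-Lipschitz},\ g=0\text{ on }\partial\Omega,\ g=\pm1\text{ on }K^\pm\big\},
\]
which is a complete metric space for the uniform distance.

\begin{thm}\label{main}
Let $n\ge3$. The set $\Omega$ in \eqref{Om} is a bounded domain with $C^\infty$ boundary and $\lambda_\infty=1$, and $\X$ is not empty. For every $g$ in a dense $G_\delta$ subset of $\X$ there are times $t_k^+\to\infty$ and $t_k^-\to\infty$ such that
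\begin{equation}\label{osc}
\pm\, e^{t_k^\pm}v_g(x,t_k^\pm)\ge1-|x-x_*|-\frac1k\qquad\text{for all }x\in\overline\Omega .
\end{equation}
Hence $e^{\lambda_\infty t}v_g(x,t)$ has no limit as $t\to\infty$ for any $x\in B_1(x_*)$. At the center of this ball,
\[
\limsup_{t\to\infty}e^{\lambda_\infty t}v_g(x_*,t)=1,\qquad\liminf_{t\to\infty}e^{\lambda_\infty t}v_g(x_*,t)=-1 .
\]
\end{thm}

\begin{rem}
By \eqref{osc}, convergence also fails in the sense of distributions. We will see that $|e^tv_g|\le1$, so $v_g(\cdot,t)/\|v_g(\cdot,t)\|_\infty$ does not converge either. As $c_0\to0$, the domain tends smoothly to the convex set $\{|z|^2+w_1(|y|)^2<1\}$.
\end{rem}

\begin{rem}
The construction needs $n\ge3$ and data that change sign. We do not decide whether convergence holds in planar domains, or for nonnegative data.
\end{rem}

\section{Comparison, existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{wp}]
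\emph{Step 1: A strict supersolution.} In the setting of (a), suppose that $u>v$ somewhere. Let $h(s)=s-\delta s^2$ and $\tilde v=h(v)$. For small $\delta>0$ we have $\frac12\le h'\le2$ on an open interval containing $[\inf v,\sup v]$. Moreover, the supremum of
\[
u-\tilde v-\frac{\delta}{T-t}
\]
is strictly larger than its supremum over the parabolic boundary. Fix such a $\delta$.

If $\varphi$ touches $\tilde v$ from below, then $\psi=h^{-1}(\varphi)$ touches $v$ from below, and
\[
\partial_t\varphi=h'\partial_t\psi,\qquad\nabla\varphi=h'\nabla\psi,\qquad
\Delta_\infty\varphi=(h')^3\Delta_\infty\psi-2\delta(h')^{-2}|\nabla\varphi|^4 .
\]
By \eqref{super}, the triple $(b,q,Y)=(\partial_t\varphi,\nabla\varphi,D^2\varphi)$ satisfies the closed condition
\begin{equation}\label{strict}
b\ge-|q|\quad\text{and}\quad\Big(\langle Yq,q\rangle\le-\frac\delta2|q|^4\ \text{ or }\ b\ge|q|\Big).
\end{equation}

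\emph{Step 2: Proof of (a).} For large $j$, the function
\[
u(x,t)-\frac\delta{T-t}-\tilde v(x',t')-\frac j2\big(|x-x'|^2+|t-t'|^2\big)
\]
attains its maximum at a pair of points of $\Omega\times(0,T)$. Apply Lemma \ref{sums} in the variables $(x,t)$, and let $X\le Y$ be the spatial blocks of the two matrices. Put $q=j(x-x')$, $b=j(t-t')$ and $a=b+\delta(T-t)^{-2}$. Then $(a,q,X)$ satisfies \eqref{sub} and $(b,q,Y)$ satisfies \eqref{strict}. In particular
\[
-|q|\le b<a\le|q| .
\]
Thus $q\ne0$, $a>-|q|$ and $b<|q|$. The remaining alternatives in \eqref{sub} and \eqref{strict} give $0\le\langle Xq,q\rangle\le\langle Yq,q\rangle<0$, a contradiction.

\emph{Step 3: Proof of (b).} Let $g$ be $L$-Lipschitz. The function $g+Lt$ is a supersolution, since its test functions from below satisfy $\partial_t\varphi=L\ge|\nabla\varphi|$. So is $L\dd$, being the minimum of the classical solutions $L|x-\xi|$, $\xi\notin\Omega$. Therefore
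\[
\underline v=\max\{g-Lt,-L\dd\}\ \le\ \overline v=\min\{g+Lt,L\dd\}
\]
are a subsolution and a supersolution, and both take the data of \eqref{P}. Apply Lemma \ref{perron}, in the variables $(x,t)$, to the continuous operator of Appendix \ref{app}. By (a), $v^*\le v_*$, so $v$ is a continuous solution. Uniqueness and the last estimate follow from (a), because adding a constant preserves solutions.
\end{proof}

From now on $\Omega$ is the domain \eqref{Om}, and $V_g=e^tv_g$. A function $v$ is a subsolution or supersolution of $G_\infty=0$ exactly when $V=e^tv$ is one of
\begin{equation}\label{R}
G_\infty(\partial_tV-V,\nabla V,D^2V)=0 .
\end{equation}
Thus comparison also holds for \eqref{R}.

\section{Construction of the barriers}

We begin with the geometry of the domain.

\begin{lem}\label{geom}
The function $w^2$ is smooth, and $w$ is $\frac12$-Lipschitz if $c_0$ is small. In that case:
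\begin{enumerate}[label=(\alph*)]
\item $\Omega$ is a bounded domain with smooth boundary;
\item $\dd\le1$ in $\Omega$ and $\dd=1$ on $K$, so that $\lambda_\infty=1$;
\item the curvature of $\Gamma$ is at most $1$, and $\X\neq\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\Theta'=(1+\Theta^2)/2$, each derivative of $e^{-\sqrt{1+\Theta^2}}(e^{i\theta}-e^{i\Theta})$ is bounded by a polynomial in $|\Theta|$ times $e^{-|\Theta|}$. The extension of this function by zero is therefore smooth on $\RR^2$, with compact support. This proves the first assertion.

The set $\{w<1\}$ is a disc, so $\Omega$ is bounded and connected. At a boundary point, either $z\ne0$, or $w(y)=1$ and then $r>15$. In both cases the gradient of $|z|^2+w^2$ does not vanish. This proves (a).

The inclusion $\Omega\subset\{|z|<1\}$ gives $\dd\le1$. If $w(y_0)=0$, then $w(y)\le|y-y_0|/2$, so $B_1((y_0,0))\subset\Omega$. This proves (b).

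Finally, $|\Gamma'|\ge6$ and $|\Gamma''|\le20$, so the curvature is at most $20/36$. The function $(1-\dist(\cdot,K^+))_+-(1-\dist(\cdot,K^-))_+$ belongs to $\X$.
\end{proof}

\subsection{A moving cone}
Let $\sigma>0$ be small, and let $\gamma:\RR\to K$ be a smooth curve with $|\dot\gamma|\le\sigma$ and $|\ddot\gamma|\le\sigma^2$. Put
\[
\mu=\sigma^2\log\frac1\sigma,\qquad f(\rho)=(\rho^2+\sigma^6)^{\frac12-4\sigma^2},
\]
and define the smooth functions
\begin{equation}\label{U}
\Phi(x,t)=1-\mu-f(|x-\gamma(t)|)+\dot\gamma(t)\cdot(x-\gamma(t)),\qquad U=e^{-2\sigma-30\mu t}\,\Phi .
\end{equation}

\begin{prop}\label{cone}
There is $\sigma_0>0$, depending only on $\Omega$, such that the following hold for $\sigma<\sigma_0$ and $t\ge0$.
\begin{enumerate}[label=(\alph*)]
\item $U(\cdot,t)$ is $1$-Lipschitz, and $\big|\Phi(x,t)-(1-|x-\gamma(t)|)\big|\le C\sigma$ for $x\in\overline\Omega$.
\item $U\le0$ on $\partial\Omega$.
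\item $U$ satisfies the subsolution inequality for \eqref{R} classically at every point of $\Omega\times(0,\infty)$ where $\Phi\ge-1+5\sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
We repeatedly use that $\sigma^2=o(\mu)$ and $\mu=o(\sigma)$ as $\sigma\to0$. Let $R$ be the diameter of $\Omega$.

\emph{Step 1: The profile, and proof of (a).} Put $\beta=8\sigma^2$ and $\varrho=(\rho^2+\sigma^6)^{1/2}\ge\sigma^3$. Then
\[
f=\varrho^{1-\beta},\qquad f'=(1-\beta)\,\frac\rho\varrho\,\varrho^{-\beta},\qquad
\frac{\rho f''}{f'}=1-(1+\beta)\frac{\rho^2}{\varrho^2}.
\]
We have $|\varrho-\rho|\le\sigma^3$ and $|\varrho^{1-\beta}-\varrho|\le\beta|\log\varrho|\max\{\varrho,\varrho^{1-\beta}\}$. Also $\varrho^{-\beta}\le e^{24\mu}$. Hence
\begin{equation}\label{f1}
|f(\rho)-\rho|\le C\sigma^2\ \text{ on }[0,R],\qquad 0\le f'\le1+25\mu\ \text{ on }[0,\infty).
\end{equation}
If $\rho\ge\sigma^2$, then $\rho^2/\varrho^2\ge(1+\sigma^2)^{-1}$. Therefore
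\begin{equation}\label{f2}
f'\ge1-C\sigma^2,\qquad f''\le-6\sigma^2\,\frac{f'}\rho\qquad\text{on }[\sigma^2,R].
\end{equation}

Write $b=\dot\gamma(t)$ and $x-\gamma(t)=\rho\nu$, with $\rho\ge0$ and $|\nu|=1$. Then
\[
q:=\nabla\Phi=b-f'(\rho)\nu,\qquad\partial_t\Phi=-b\cdot q+\rho\,\ddot\gamma\cdot\nu .
\]
By \eqref{f1}, $|q|\le1+2\sigma\le e^{2\sigma}$ in $\RR^n$. This bound and \eqref{f1} give (a).

\emph{Step 2: Proof of (b).} Let $x\in\partial\Omega$. Since $\gamma(t)$ and $\gamma(t+1)$ lie in $K$, we have $\rho\ge1$ and $|x-\gamma(t+1)|\ge1$. Moreover $|\gamma(t+1)-\gamma(t)-b|\le\sigma^2/2$. Thus $|\rho\nu-b|^2\ge1-\sigma^2$, and expanding the square gives
\[
1-\rho+\rho\,b\cdot\nu\le\tfrac12(\rho-1)^2+\sigma^2 .
\]
If $\rho\le1+2\sigma$, the right side is at most $3\sigma^2$. If $\rho\ge1+2\sigma$, the left side is at most $1-(1-\sigma)\rho\le0$. In both cases \eqref{f1} gives $\Phi\le-\mu+C\sigma^2\le0$.

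\emph{Step 3: Proof of (c) near the vertex.} We must check \eqref{sub} for $(a,q,D^2\Phi)$, where
\[
a=\partial_t\Phi-(1+30\mu)\Phi .
\]
Let $\rho\le\sigma^2$. The arithmetic--geometric mean inequality $|q|\le\frac12(1+|q|^2)$ gives
\[
|q|-b\cdot q\le\frac{1+|q-b|^2}2=\frac{1+f'(\rho)^2}{2}\le1+26\mu .
\]
Also $\Phi\ge1-2\mu$, by \eqref{f1}. Hence
\[
a+|q|\le1+26\mu+\sigma^4-(1+30\mu)(1-2\mu)\le0,
\]
which implies \eqref{sub}.

\emph{Step 4: Proof of (c) away from the vertex.} Let $\sigma^2\le\rho\le R$. By \eqref{f2}, $|q|\ge|q\cdot\nu|\ge1-2\sigma$. The component of $q$ orthogonal to $\nu$ equals that of $b$, so its length is at most $\sigma$. Therefore
\[
\Delta_\infty\Phi\ge-f''\,(q\cdot\nu)^2-\frac{f'}\rho\sigma^2\ge\frac{f'}\rho\,\sigma^2\big(6(1-2\sigma)^2-1\big)\ge0 .
\]
Moreover $\partial_t\Phi\le\sigma(1+2\sigma)+R\sigma^2\le2\sigma$. If $\Phi\ge-1+5\sigma$, we obtain
\[
a\le2\sigma+(1+30\mu)(1-5\sigma)\le1-2\sigma\le|q| .
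\]
Thus \eqref{sub} holds again.
\end{proof}

\subsection{A slowly growing supersolution}
The infinite length of the spiral allows a cutoff to pass from $0$ to $1$ with a small gradient near $K$. Put $A^+=\{|y|\le13\}$ and $A^-=\{|y|\ge7\}$.

\begin{lem}\label{cutoff}
For every large $N$ there are continuous functions $\chi^\pm:\RR^2\to[0,1]$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\chi^\pm=0$ on $A^\pm$, and $\chi^\pm(y)=1$ if $\dist((y,0),K^\mp)\le\frac1{2N}$;
\item $\chi^\pm$ is locally $\frac1N$-Lipschitz in the open set $\{w<c_0e^{-3N}\}$.
\end{enumerate}
\end{lem}

\begin{proof}
In the annulus $|r-10|<\pi$ define the continuous functions
\[
\vartheta=\Theta+\arcsin\big(\sin(\theta-\Theta)\big),\qquad\chi^\pm=\min\Big\{1,\Big(\pm\frac\vartheta N-1\Big)_+\Big\}.
\]
Since $|\vartheta-\Theta|<2$, we have $\chi^\pm=0$ where $\pm\Theta\le N-2$, and $\chi^\pm=1$ where $\pm\Theta\ge2N+2$. We extend $\chi^\pm$ by these constants on the two sides of the annulus. Part (a) follows, because $\Theta(13)=-\Theta(7)<15$ and $\pi-2\arctan(2N+2)\ge\frac1{2N}$ for large $N$.

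In (b) we need only consider points of the annulus with $|\Theta|\le2N+2$, since $\chi^\pm$ is locally constant elsewhere. At such a point, $w<c_0e^{-3N}$ implies $|e^{i\theta}-e^{i\Theta}|<1$, and so $\cos(\theta-\Theta)>0$. Nearby, $\vartheta$ is then a smooth branch of the angle $\theta$, and $|\nabla\vartheta|=1/r\le1$.
\end{proof}

Set
\begin{equation}\label{par}
\epsilon=e^{-8N},\qquad\alpha=\frac{16\epsilon^2}{N^2},
\end{equation}
and define the weighted distance functions
\[
\Psi^\pm(x)=\min_{\xi=(\eta,\zeta)\in\RR^n\setminus\Omega}e^{-\epsilon(1-\chi^\pm(\eta))}\,|x-\xi| .
\]

\begin{prop}\label{slow}
For every large $N$ the following hold.
\begin{enumerate}[label=(\alph*)]
\item $\Psi^\pm$ is $1$-Lipschitz and $e^{-\epsilon}\dd\le\Psi^\pm\le\dd$.
\item $\Psi^\pm(y,z)\le e^{-\epsilon}$ if $y\in A^\pm$, and $\Psi^\pm=1$ on $K^\mp$.
\item $e^{\alpha t}\Psi^\pm$ is a supersolution of \eqref{R} in $\Omega\times(0,\infty)$. So is $\dd$.
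\end{enumerate}
\end{prop}

\begin{proof}
Part (a) holds because the weights lie in $[e^{-\epsilon},1]$. We omit the sign in $\chi$ and $\Psi$. For $x=(y,z)\in\Omega$ and $\xi=(\eta,\zeta)\notin\Omega$, we write $s=|y-\eta|$. Note that $|\zeta|^2\ge1-w(\eta)^2$.

\emph{Step 1: Proof of (b).} The number $h=\sqrt{1-w(y)^2}-|z|\in(0,1]$ is the distance from $x$ to a point of $\partial\Omega$ with the same $y$. Thus
\begin{equation}\label{vert}
\Psi(x)\le e^{-\epsilon(1-\chi(y))}h,
\end{equation}
which gives the first claim. Now let $x\in K^\mp$. Then $w(\eta)\le s/2$, so $|x-\xi|^2\ge1+\frac34s^2$. If $s\le\frac1{2N}$, the weight at $\xi$ is $1$. Otherwise $e^{-2\epsilon}|x-\xi|^2\ge e^{-2\epsilon}(1+\frac3{16N^2})\ge1$. Hence $\Psi(x)\ge1$, and equality holds by (a).

\emph{Step 2: If $\xi$ attains the minimum at $x\in\Omega$ and $\ell=|x-\xi|$, then $\ell\le e^\alpha$.} We may assume that $\ell>1$. Put $\tau=\epsilon(\chi(y)-\chi(\eta))$. By \eqref{vert},
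\[
1<\ell\le he^\tau\le e^\tau,
\]
so $0<\tau\le\epsilon$ and $h\ge1-\tau$. Since $h\le1-\frac12w(y)^2-|z|$, we obtain
\[
w(y)^2+2|z|\le2\tau .
\]
We also have $|\zeta|\le\ell+|z|\le2$ and $w(\eta)^2\le2w(y)^2+\frac12s^2$. Therefore
\[
1+4\tau\ge\ell^2\ge s^2+|\zeta|^2-4|z|\ge1+\tfrac12s^2-2w(y)^2-4|z|\ge1+\tfrac12s^2-4\tau,
\]
that is, $s\le4\sqrt\tau$. On the segment from $y$ to $\eta$ it follows that
\[
w\le\sqrt{2\epsilon}+2\sqrt\epsilon\le4e^{-4N}<c_0e^{-3N}.
\]
Lemma \ref{cutoff}(b) now gives $\tau\le\epsilon s/N\le4\epsilon\sqrt\tau/N$. Thus $\tau\le\alpha$ and $\ell\le e^\alpha$.

\emph{Step 3: Proof of (c).} Let $\varphi$ touch $e^{\alpha t}\Psi$ from below at $(x,t)$, and let $\xi$ attain the minimum at $x$. Then $\varphi$ also touches from below the function
\[
H(x',t')=e^{\alpha t'-\epsilon(1-\chi(\eta))}|x'-\xi|,
\]
which is smooth near $(x,t)$ and satisfies $\Delta_\infty H=0$. By Step 2, at $(x,t)$ we have
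\[
\partial_tH-H+|\nabla H|=H\Big(\alpha-1+\frac1\ell\Big)\ge H(\alpha-1+e^{-\alpha})\ge0 .
\]
The first derivatives of $\varphi$ and $H$ agree at this point, and $D^2\varphi\le D^2H$. Hence $(\partial_t\varphi-\varphi,\nabla\varphi,D^2\varphi)$ satisfies \eqref{super}. The same argument applies to $\dd$, with $\epsilon=\alpha=0$ and $\ell=\dd(x)\le1$.
\end{proof}

\section{Oscillating solutions}

We now glue the two barriers. The result is that either sign can be sent to $x_*$ by a small change of the initial datum within $\X$.

\begin{prop}\label{dense}
Let $g\in\X$ and $\kappa\in(0,1)$, and fix a sign $\pm$. There are $\tilde g\in\X$ and $T>1/\kappa$ such that $\max|\tilde g-g|\le2\kappa$ and
\[
\pm V_{\tilde g}(x,T)\ge1-|x-x_*|-\kappa\qquad\text{for all }x\in\overline\Omega .
\]
\end{prop}

\begin{proof}
We first treat the sign $+$.

\emph{Step 1: Choice of the parameters.} Fix $x_0=\Gamma(\theta_0)$ with $\theta_0<0$ and $\dist(x_0,K^+)\le\kappa$. Let $D$ be the length of the spiral between $x_0$ and $x_*$. For large $N$, take $\epsilon$ and $\alpha$ from \eqref{par} and put
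\[
\sigma=\epsilon N^{-3/2},\qquad T=D/\sigma .
\]
Let $\gamma$ parametrize the whole spiral with constant speed $\sigma$, so that $\gamma(0)=x_0$ and $\gamma(T)=x_*$. By Lemma \ref{geom}(c), $|\ddot\gamma|\le\sigma^2$. Let $\mu$, $\Phi$ and $U$ be as in \eqref{U}. Since $\log(1/\sigma)\le9N$,
\[
\alpha T=\frac{16D\epsilon}{\sqrt N},\qquad\mu T=D\sigma\log\frac1\sigma\le\frac{9D\epsilon}{\sqrt N}.
\]
The length $D$ does not depend on $N$. Thus, for large $N$, we have $T>1/\kappa$ and
\begin{equation}\label{window}
2\sigma+(\alpha+30\mu)T\le\frac\epsilon2,\qquad e^{-\epsilon/2}\le1-5\sigma .
\end{equation}
By Proposition \ref{cone}(a) and \eqref{window}, we may also assume that $\epsilon\le\kappa$ and
\begin{equation}\label{close}
\big|U(x,t)-(1-|x-\gamma(t)|)\big|\le\kappa\qquad\text{on }\overline\Omega\times[0,T].
\end{equation}

\emph{Step 2: The function $Z=\max\{U,-e^{\alpha t}\Psi^+\}$ is a subsolution of \eqref{R} in $\Omega\times(0,T)$.} By Proposition \ref{slow}(c), $-e^{\alpha t}\Psi^+$ is a subsolution. A test function that touches $Z$ from above also touches one of the two functions in the maximum. By Proposition \ref{cone}(c), it is enough to prove that $\Phi\ge-1+5\sigma$ wherever $Z=U$.

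At such a point $(x,t)$, with $x=(y,z)$, \eqref{window} gives
\begin{equation}\label{active}
\Phi(x,t)\ge-e^{\epsilon/2}\Psi^+(x)\ge-e^{\epsilon/2}.
\end{equation}
For large $N$, Proposition \ref{cone}(a) then implies $|x-\gamma(t)|\le3$. Since $|\gamma(t)|\le10$ for $t\le T$, we get $y\in A^+$. Hence $\Psi^+(x)\le e^{-\epsilon}$, by Proposition \ref{slow}(b). The first inequality in \eqref{active} now yields $\Phi\ge-e^{-\epsilon/2}\ge-1+5\sigma$.

\emph{Step 3: The new initial datum.} Put $\tilde g=\max\{g,Z(\cdot,0)\}$. By Propositions \ref{cone} and \ref{slow}, $Z$ vanishes on $\partial\Omega\times[0,T]$ and $Z(\cdot,0)$ is $1$-Lipschitz. So $\tilde g$ is $1$-Lipschitz and vanishes on $\partial\Omega$. In particular $g\le\tilde g\le\dd\le1$, and $\tilde g=1$ on $K^+$. On $K^-$ we have $\Psi^+=1$, while $U(\cdot,0)\le1-\pi+\kappa<-1$ by \eqref{close}. Thus $\tilde g=-1$ on $K^-$, and $\tilde g\in\X$.

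Since $g\in\X$, we have $g\ge-\dd$ and $g(x)\ge1-\kappa-|x-x_0|$. Therefore
\[
-\Psi^+\le-\dd+\epsilon\le g+\kappa,\qquad U(\cdot,0)\le g+2\kappa .
\]
It follows that $0\le\tilde g-g\le2\kappa$.

\emph{Step 4: Conclusion.} By comparison and continuity, $V_{\tilde g}\ge Z\ge U$ on $\overline\Omega\times[0,T]$. At $t=T$, \eqref{close} gives the required bound.

For the sign $-$, take $\theta_0>0$ with $\dist(x_0,K^-)\le\kappa$, let $\gamma$ run inwards, and use $\Psi^-$ in the definition of $Z$. Now $|\gamma(t)|\ge10$ for $t\le T$, so $|x-\gamma(t)|\le3$ implies $y\in A^-$. Steps 1--4 then apply to $-g$, with the roles of $K^+$ and $K^-$ exchanged. The new datum is $\tilde g=\min\{g,-Z(\cdot,0)\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The statements about $\Omega$ and $\X$ are in Lemma \ref{geom}. For $k\ge1$, let $O_k^\pm$ be the set of $g\in\X$ for which there is $t>k$ with
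\[
\pm V_g(x,t)>1-|x-x_*|-\frac1k\qquad\text{for all }x\in\overline\Omega .
\]
For each fixed $t$, Theorem \ref{wp}(b) gives $\max|V_{g_1}(\cdot,t)-V_{g_2}(\cdot,t)|\le e^t\max|g_1-g_2|$. Hence $O_k^\pm$ is open in $\X$. It is dense, by Proposition \ref{dense} with arbitrarily small $\kappa<1/k$. By Baire's theorem, $\bigcap_k(O_k^+\cap O_k^-)$ is a dense $G_\delta$ subset of $\X$, and each of its elements satisfies \eqref{osc}.

Finally, $|g|\le\dd$ for $g\in\X$. Comparison with $\pm\dd$ gives $|V_g|\le1$. Together with \eqref{osc}, this determines the upper and lower limits at $x_*$.
\end{proof}

\appendix
\section{Viscosity solutions}\label{app}

Let $\med$ denote the middle one of three numbers, and put
\[
F(a,q,X)=\med\big\{a-|q|,\ -\langle Xq,q\rangle,\ a+|q|\big\}.
\]
This operator is continuous, odd and nonincreasing in $X$. The inequalities $F\le0$ and $F\ge0$ are exactly \eqref{sub} and \eqref{super}.

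For $a\ne0$, the operator $G_\infty$ is continuous, and its definition shows that $G_\infty\le0$ is equivalent to \eqref{sub}. For $a=0$, its lower semicontinuous envelope is $(G_\infty)_*=\min\{-\langle Xq,q\rangle,|q|\}$. In that case each of the conditions $G_\infty\le0$, $(G_\infty)_*\le0$ and \eqref{sub} is equivalent to $\langle Xq,q\rangle\ge0$. Since $G_\infty$ is odd, the corresponding statements hold for \eqref{super}. Thus $G_\infty$, with or without semicontinuous envelopes, has the same viscosity subsolutions and supersolutions as $F$.

\begin{defn}
An upper semicontinuous function $v$ is a \emph{subsolution} of $G_\infty=0$ if $(\partial_t\varphi,\nabla\varphi,D^2\varphi)$ satisfies \eqref{sub} at every interior point where a $C^2$ function $\varphi$ touches $v$ locally from above. A lower semicontinuous function is a \emph{supersolution} if \eqref{super} holds for test functions touching from below. A \emph{viscosity solution} of \eqref{P} is a function $v\in C(\overline\Omega\times[0,\infty))$ that has both properties and takes the initial and boundary values. For \eqref{R}, one replaces $\partial_t\varphi$ by $\partial_t\varphi-\varphi$.
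\end{defn}

\end{document}
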